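\documentclass[a4paper,aps,prd,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\qs}{\mathrm{qs}}

\begin{document}

\title{Non-Linear Wave Propagation and the Quasi-Static Limit in Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the scalar degree of freedom of chameleon and $f(R)$ gravity propagates when its equation of motion is not linearized. Earlier numerical work indicated that non-linear waves keep the linear group velocity $c_g$, and suggested that a small $c_g$ may invalidate the quasi-static approximation inside dark matter halos. We treat both questions analytically. For periodic plane waves of any amplitude, the departure from $c_g$ is decided by the convexity of $m^{2/3}$ as a function of density, $m$ being the mass of the field. In every inverse power law chameleon model these waves carry energy faster than $c_g$, while in the $n=1$ Hu--Sawicki model $c_g$ is exact. For matter that starts from rest and varies smoothly on a time scale $T\gg1/m$, with no symmetry and any fixed density contrast, we prove that the full solution stays within $O((mT)^{-2})$ of the quasi-static one at every point, for times $T(mT)^K$ with $K$ arbitrary. The order of the error is optimal, and the field keeps no memory of past motion to any order in $1/(mT)$. For large structures moving at speed $v$ the expansion parameter is $vc_g$ rather than $v/c_g$, so a small group velocity improves the approximation. We also give an explicit error bound, uniform in the mass, which holds in the presence of waves of arbitrary amplitude.
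\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

General Relativity has passed every local test, but it accounts for the accelerated expansion of the universe only with the help of an unexplained dark energy. This has motivated a large number of extensions of the theory \cite{Clifton}. Among the simplest are those in which a scalar field couples conformally to matter,
\begin{align}
S=&\int\sqrt{-g}\Big[\frac{M_{Pl}^2}{2}R-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\Big]d^4x\notag\\
&+S_m\big[B(\phi)g_{\mu\nu}\big].
\end{align}
The field mediates a fifth force, which has to be screened in dense environments. In chameleon models \cite{KW}, and in $f(R)$ models such as that of Hu and Sawicki \cite{HS}, this happens because the mass of the field grows with the density. Screening therefore rests on the non-linearity of the field equation.

Nearly all predictions of these theories are made in the quasi-static approximation, where time derivatives of the field are dropped. The approximation has been analysed in linear perturbation theory \cite{Noller,SB} and tested in N-body simulations \cite{LM,Bose}, although the $f(R)$ simulations of \cite{Bose} average over the fast oscillations of the field. Radiation from pulsating sources was studied in \cite{Silvestri}. The effect of incoming waves on screening was studied numerically in \cite{Hagala} and to linear order in \cite{Ip}. In \cite{Nakamura} the slow and fast modes of a chameleon coupled to a fluid were separated in linear theory and followed numerically in planar symmetry.

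Our starting point is the work of Lindroos, Llinares and Mota \cite{LLM}, who stressed that scalar signals travel at the group velocity $c_g<1$. They found numerically that the main wave keeps the linear value of $c_g$ in the non-linear regime. They also argued that where $c_g$ is small, as it is inside halos, the field could lag behind the matter, and that a galaxy collision could leave part of the scalar profile moving along the old trajectory. To our knowledge the first statement has not been examined analytically, and no error bound for the non-linear quasi-static approximation is available to decide the second. In this paper we determine when the first statement is exact and in which direction it fails. Our main result is a pointwise error bound for the full three-dimensional equation, which shows that for smoothly moving matter neither the lag nor the detached profile occurs.

As in \cite{LLM} we take non-relativistic matter in Minkowski spacetime and $B\approx1+2\beta\phi$, so that
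\begin{equation}
\ddot\phi-\nabla^2\phi+V'(\phi)+\beta\rho=0 .
\label{eq:eom}
\end{equation}
At a reference density $\rho_0$ the effective potential has its minimum at $\phi_0$, with mass $m^2=V''(\phi_0)$. Our examples have $V'\propto-\phi^{-p}$. In terms of $\chi=\phi/\phi_0$ and $\eta=\rho/\rho_0$ they obey
\begin{equation}
\ddot\chi-\nabla^2\chi=\frac{m^2}{p}\left(\chi^{-p}-\eta\right).
\label{eq:power}
\end{equation}
The chameleon potential $V\propto\phi^{-n}$ has $p=n+1$. The Hu--Sawicki model, in the large curvature form used in simulations \cite{Bose}, has $\phi\propto-f_R$ and $p=1/(n+1)$, with a constant from the vacuum energy included in $\rho$.

The rest of the paper is organized in four parts. In section~\ref{sec:waves} we find the speed of waves of finite amplitude. In section~\ref{sec:sources} we state and prove the bounds on the field of moving matter. Section~\ref{sec:sound} relates the speed of the waves to their effective speed of sound and their stability, and we conclude in section~\ref{sec:summary}.

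\section{\label{sec:waves}Scalar Waves: Finite Amplitude}

We first consider a homogeneous density $\rho_0$ and any smooth potential with $V''>0$. Write
\begin{equation}
W=V(\phi)-V(\phi_0)+\beta\rho_0(\phi-\phi_0),\qquad g=W' ,
\end{equation}
and let $u(\tau)$ be the oscillation $u_{\tau\tau}+g(u)=0$ with energy $E=u_\tau^2/2+W$, period $\Theta(E)$ and frequency $\Omega=2\pi/\Theta$. A boost turns it into an exact wave train \cite{Whitham,Kamchatnov},
\begin{equation}
\phi=u\Big(\frac{\omega t-kx}{\Omega}\Big),\qquad \omega^2=k^2+\Omega^2 .
\end{equation}
Its group velocity, and that of a linear wave of the same frequency $\omega>m$, are
\begin{equation}
c_N=\frac{k}{\omega}=\sqrt{1-\frac{\Omega^2}{\omega^2}},\qquad c_g=\sqrt{1-\frac{m^2}{\omega^2}} .
\end{equation}
Since $\Omega\to m$ as $E\to0$, comparing the two amounts to finding how $\Omega$ varies with $E$.

\subsection{Dispersion Relation}

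The answer is governed by the combination
\begin{equation}
\Sigma=5V'''^{\,2}-3V''V''''=-\frac{9m^{22/3}}{\beta^2}\,\frac{d^2m^{2/3}}{d\rho^2}.
\end{equation}
In the second form $m(\rho)$ is the mass at the minimum for density $\rho$, and we have used $d\phi/d\rho=-\beta/m^2$. If the sign of $\Sigma$ is constant over the field values visited by the wave, then at every amplitude
\begin{equation}
\begin{aligned}
\Sigma>0:&\quad d\Omega/dE<0,\quad c_N>c_g,\\
\Sigma=0:&\quad d\Omega/dE=0,\quad c_N=c_g,\\
\Sigma<0:&\quad d\Omega/dE>0,\quad c_N<c_g .
\end{aligned}
\label{eq:tri}
\end{equation}
As a condition on the period of an oscillator this is due to Schaaf \cite{Schaaf}. We derive it for both signs using Chicone's function $Y=W/g^2$ \cite{Chicone}.

Let $u=h(s)$ be the inverse of $s=\mathrm{sgn}(u-\phi_0)\sqrt W$. Then $h'^2=4Y$ and $h''=2Y'$, while
\begin{equation}
\Theta=\sqrt2\int_{-\pi/2}^{\pi/2}h'(\sqrt E\sin\theta)\,d\theta .
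\end{equation}
Differentiating gives
\begin{equation}
\frac{d\Theta}{dE}=\sqrt{\frac2E}\int_0^{\pi/2}\big[Y'(u_+)-Y'(u_-)\big]\sin\theta\,d\theta ,
\end{equation}
where $u_-<u_+$ are the two points at which $W=E\sin^2\theta$. It is thus enough to show that $Y''$ has the sign of $\Sigma$. We have $Y''=Z/g^4$, where
\begin{equation}
Z=2WQ-3g^2g',\qquad Q=3g'^2-gg'' ,
\end{equation}
and direct differentiation yields
\begin{equation}
\Big(\frac{Q}{g'^{5/3}}\Big)'=\frac{g\,\Sigma}{3g'^{8/3}},\qquad
\Big(\frac ZQ\Big)'=\frac{g^3\,\Sigma}{Q^2}.
\end{equation}
Note that $g$ has the sign of $u-\phi_0$, and that $Q>0$ and $Z=0$ at $\phi_0$. If $\Sigma\ge0$, the first identity shows that $Q>0$ everywhere, and the second that $Z$ has the sign of $\Sigma$ away from $\phi_0$. If $\Sigma<0$, the set where $Q>0$ is an interval around $\phi_0$. Inside it the second identity gives $Z<0$ for $u\neq\phi_0$, and outside it $Z\le-3g^2g'<0$. This establishes \eqref{eq:tri}.

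\subsection{Propagation of Energy}

At finite amplitude the energy of a wave need not travel at $c_N$. We now show that for $\Sigma>0$ it still outruns the linear wave,
\begin{equation}
c_g<c_E<c_N ,
\label{eq:order}
\end{equation}
where $c_E$ is the mean energy flux divided by the mean energy density.

Let $J=(2\pi)^{-1}\oint u_\tau^2\,d\tau$ be the action, so that $dE/dJ=\Omega$. In the frame where $k=0$ the mean pressure is $P=\langle u_\tau^2/2-W\rangle=J\Omega-E$. Boosting the mean stress tensor, with $w=P/E$, gives
\begin{equation}
c_E=\frac{(1+w)c_N}{1+wc_N^2},\qquad
1-c_E^2=\frac{\Omega^2}{\omega^2}\,\frac{1-w^2c_N^2}{(1+wc_N^2)^2}.
\end{equation}
Since $\Omega$ decreases from $m$, we have $J\Omega<E<mJ$. Hence $-1<w<0$, and $c_E<c_N$. For such $w$ the last fraction increases with $c_N^2$, so it is smaller than $(1-w)/(1+w)$. It follows that
\begin{equation}
\omega^2(1-c_E^2)<\Omega\Big(\frac{2E}{J}-\Omega\Big)<\Omega(2m-\Omega)\le m^2 ,
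\end{equation}
which is $c_E>c_g$.

This also describes localized signals. The centre of energy of any finite pulse moves at a constant velocity, equal to its total momentum divided by its total energy. For a pulse cut from a wave train this ratio tends to $c_E$ as its length and width grow, and it is unaffected if the pulse later breaks up.

\subsection{Chameleon and $f(R)$ Waves}

For equation \eqref{eq:power} the sign of $\Sigma$ is that of $2p-1$. (The period of this family of oscillators is studied in \cite{MRV}.) Every inverse power law chameleon therefore obeys \eqref{eq:order}, and the effect can be large. Let $A$ be the maximum of $\chi$, which for $p>1$ can take any value above one. The restoring acceleration for $\chi>1$ is less than $m^2/p$, so bounding the time of fall from $A$ to $1$ gives
\begin{equation}
\Omega\le\frac{\pi m}{\sqrt{2p(A-1)}} .
\end{equation}
At fixed frequency, $c_N$ thus approaches the speed of light as the amplitude grows. Strong wave trains also exist at frequencies $\omega<m$, where linear waves are evanescent.

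For the $n=1$ chameleon used in \cite{LLM} we have $\chi_\tau^2=m^2(A-\chi)(\chi-A^{-1})/\chi$, and so
\begin{equation}
\frac{\Omega}{m}=\frac{\pi}{2\sqrt A\;\mathsf E(1-A^{-2})}\approx1-\frac{3}{16}(A-1)^2 .
\end{equation}
Here $\mathsf E$ is the complete elliptic integral of the second kind as a function of its parameter, and the last form holds for $A$ near one. At $\omega=\sqrt2\,m$, where $c_g=0.71$, this gives $c_N=0.76$ for $A=2$ and $c_N=0.94$ for $A=10$. The shift is quadratic in the amplitude, which presumably explains the agreement with $c_g$ seen in \cite{LLM}, especially for spherical waves.

By \eqref{eq:tri}, the linear group velocity is exact for all amplitudes and densities if and only if $\Sigma\equiv0$, that is, if $(V'')^{-2/3}$ is affine in $\phi$. Apart from a free field, and up to a shift or reflection of $\phi$ and a linear term in $V$, this leaves only $p=1/2$. This is the $n=1$ Hu--Sawicki model, whose effective potential $W\propto(\sqrt\chi-1)^2$ turns out to be Urabe's isochronous potential \cite{Urabe}. With $s=\sqrt\chi$ the energy integral reads $s^2s_\tau^2=m^2[e^2-(s-1)^2]$ for a constant $0\le e<1$. The waves are then given by Kepler's equation,
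\begin{equation}
\chi=(1-e\cos\alpha)^2,\qquad \alpha-e\sin\alpha=\omega t-kx ,
\end{equation}
with $\omega^2=k^2+m^2$ for every $e$. The limit $e\to1$ is the curvature singularity of \cite{Frolov}. In this model $w=0$, so $c_E=c_N=c_g$ however distorted the waveform becomes. For $n>1$ the Hu--Sawicki waves have $c_N<c_g$.

\section{\label{sec:sources}Scalar Waves: Moving Sources}

We now let the matter move, and write the field equation as
\begin{equation}
\ddot\chi-\nabla^2\chi+m^2G(t,\mathbf x,\chi)=0,\qquad \mathbf x\in\mathbb R^3 ,
\label{eq:G}
\end{equation}
with $G$ smooth. This form allows a general potential and conformal coupling. We assume that there are an interval $I=[\chi_-,\chi_+]$ and a number $\nu>0$ such that, for all $t$ and $\mathbf x$:
\begin{enumerate}
\item[(i)] $G(\chi_-)\le-\nu$, $G(\chi_+)\ge\nu$, and $\partial_\chi G\ge\nu$ on $I$;
\item[(ii)] $|\partial_t^j\partial_\chi^lG|\le C_{jl}T^{-j}$ on $I$ for all $j,l\ge0$;
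\item[(iii)] $G$ and the field are static for $t\le0$, with $\chi\in I$.
\end{enumerate}
The first condition says that the field is massive, and the second defines the time scale $T$ of the matter. For equation \eqref{eq:power} we have $G=(\eta-\chi^{-p})/p$. Both conditions then hold with $I=[(2\eta_{\max})^{-1/p},2]$, provided that $1\le\eta\le\eta_{\max}$ and $|\partial_t^j\eta|\le C_jT^{-j}$. The contrast $\eta_{\max}$ may be large. Nothing is assumed about the shape, extent or steepness of the matter distribution, so thin shells and periodic boxes are included.

\subsection{Validity of the Quasi-Static Approximation}

The quasi-static field $\chi_\qs=\chi^{(0)}$ solves \eqref{eq:G} without the term $\ddot\chi$. We define corrected profiles through further static problems,
\begin{equation}
-\nabla^2\chi^{(j+1)}+m^2G\big(\chi^{(j+1)}\big)=-\partial_t^2\chi^{(j)} .
\label{eq:iter}
\end{equation}
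The profile $\chi^{(N)}$ at time $t$ depends only on the density and its first $2N$ time derivatives at that same time.

Our main result is the following. \emph{Assume (i)--(iii). For any integers $K,N\ge0$ there are constants $C$ and $\delta_0>0$, depending only on $K$, $N$, $I$, $\nu$ and the $C_{jl}$, with this property. If $\delta=1/(mT)\le\delta_0$, the solution of \eqref{eq:G} exists and stays in $I$ for $0\le t\le T(mT)^K$, and throughout this time}
\begin{equation}
\big|\chi-\chi^{(N)}\big|+\frac1m\big|\nabla(\chi-\chi^{(N)})\big|\le C\,\delta^{2N+2}
\label{eq:main}
\end{equation}
\emph{at every point of space.}

The proof takes up the next three subsections. We first show that the profiles solve the equation up to a small residual. We then show that linear waves on top of them are not amplified, even over very long times, and finally we control the non-linear terms. The first two steps adapt the iterations used for slow manifolds \cite{KrW} and in quantum adiabatic theory \cite{Berry,Nenciu}. Related adiabatic theorems exist for the linear Klein--Gordon equation \cite{DG}, and for weakly non-linear waves in a box with a slowly varying wave speed \cite{GHL}. In our case the background is strongly non-linear and inhomogeneous, and space is unbounded.

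We use units with $m=1$, so that $T=1/\delta$ and the final time is $t_*=\delta^{-K-1}$. We write $f=\Ord_k$ if $\|\partial_t^jf\|\le C_j\delta^{k+j}$ for every $j\ge0$, using the supremum norm for functions and the operator norm for operators on $L^2$. Orders add under multiplication, and a time derivative raises the order by one. Constants never depend on $\delta$.

\subsection{The Corrected Profiles}

Consider the static equation $-\nabla^2a+G(a)=s$ with $|s|\le\nu/2$. Choose a constant $\lambda\ge\sup\partial_\chi G$ and rewrite it as
\begin{equation}
a=(\lambda-\nabla^2)^{-1}\big[\lambda a-G(a)+s\big].
\end{equation}
The Yukawa kernel is positive and has integral $1/\lambda$. By (i), the right-hand side maps continuous functions with values in $I$ to functions that stay a distance $\nu/2\lambda$ inside $I$, and it contracts the supremum norm by the factor $1-\nu/\lambda$. There is therefore a unique solution in $I$. The same argument shows that $(-\nabla^2+U)^{-1}$ has norm at most $1/\nu$ for any bounded function $U\ge\nu$.

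By the implicit function theorem, $a$ depends smoothly on $t$ if $s$ does. Differentiating $j$ times expresses $(-\nabla^2+\partial_\chi G)\,\partial_t^ja$ in terms of $\partial_t^js$, derivatives of $G$ and lower derivatives of $a$, with $j$ time derivatives in each term. By induction, $s=\Ord_0$ implies $a=\Ord_0$. The solutions for two such sources obey
\begin{equation}
(-\nabla^2+\bar U)(a-\tilde a)=s-\tilde s ,
\label{eq:diff}
\end{equation}
where $\bar U=\int_0^1\partial_\chi G(\tilde a+\theta(a-\tilde a))\,d\theta$ is $\Ord_0$ and at least $\nu$. The same induction shows that $s-\tilde s=\Ord_k$ implies $a-\tilde a=\Ord_k$. Then $(1-\nabla^2)(a-\tilde a)=\Ord_k$, and since the gradient of the Yukawa kernel is integrable, $\nabla(a-\tilde a)=\Ord_k$ as well.

Each step of \eqref{eq:iter} supplies two time derivatives. For small $\delta$ the profiles therefore exist and satisfy
\begin{equation}
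\chi^{(j+1)}-\chi^{(j)}=\Ord_{2j+2},
\label{eq:steps}
\end{equation}
and their gradients satisfy the same estimate. They are smooth in $\mathbf x$ by elliptic regularity. Inserting $\chi^{(N)}$ with $N\ge1$ into \eqref{eq:G} leaves the residual
\begin{equation}
r=\partial_t^2\big(\chi^{(N)}-\chi^{(N-1)}\big)=\Ord_{2N+2}.
\end{equation}
For $t\le0$ all the profiles equal the static field, and $r=0$.

\subsection{Propagation of Linear Perturbations}

Linear perturbations of $\chi^{(N)}$ obey
\begin{equation}
\ddot\psi-\nabla^2\psi+U\psi=F,\qquad U=\partial_\chi G\big(\chi^{(N)}\big),
\label{eq:lin}
\end{equation}
with $U=\Ord_0$ and $U\ge\nu$. The usual energy estimate allows growth like $e^{Ct/T}$, which is too weak for our purpose. We show instead that smooth, spatially compact solutions with zero initial data satisfy
\begin{equation}
\|\psi(t)\|\le C\int_0^t\|F\|\,dt',\qquad 0\le t\le t_* ,
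\label{eq:linbound}
\end{equation}
where norms of fields are from now on $L^2$ norms. The idea is to follow the number of scalar quanta instead of their energy, using an operator version of the Lewis invariant of a time-dependent oscillator \cite{Lewis}.

Let $\mathcal M=\Ord_0$ be a bounded symmetric operator with $\mathcal M\ge\nu/2$, and set $\Lambda=(-\nabla^2+\mathcal M)^{1/2}$. For two operators of this kind and any bounded $\mathcal B$, the equation $\Lambda\mathcal Y+\mathcal Y\tilde\Lambda=\mathcal B$ has the solution
\begin{equation}
\mathcal Y=\int_0^\infty e^{-s\Lambda}\,\mathcal B\,e^{-s\tilde\Lambda}\,ds,\qquad
\|\mathcal Y\|\le\frac{\|\mathcal B\|}{\sqrt{2\nu}} .
\end{equation}
In particular $\Lambda-\tilde\Lambda$ is the solution for $\mathcal B=\mathcal M-\tilde{\mathcal M}$. Hence $\dot\Lambda$ is bounded and solves $\Lambda\dot\Lambda+\dot\Lambda\Lambda=\dot{\mathcal M}$. Differentiating these equations repeatedly, we find by induction that $\dot\Lambda=\Ord_1$, and that $\mathcal B=\Ord_k$ implies $\mathcal Y=\Ord_k$.

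Define the symmetric operator $X=\Ord_1$ by
\begin{equation}
\Lambda X+X\Lambda=-\dot\Lambda .
\label{eq:X}
\end{equation}
Suppose that $\mathcal M-\tilde{\mathcal M}=\Ord_k$. Then $\Delta=\Lambda-\tilde\Lambda=\Ord_k$, and
\begin{equation}
\Lambda(X-\tilde X)+(X-\tilde X)\Lambda=-\dot\Delta-\Delta\tilde X-\tilde X\Delta .
\end{equation}
Thus $X-\tilde X=\Ord_{k+1}$, and $\dot X+X^2$ changes by $\Ord_{k+2}$. The iteration
\begin{equation}
\mathcal M_0=U,\qquad \mathcal M_{j+1}=U+\dot X_j+X_j^2
\end{equation}
therefore gives $\mathcal M_{j+1}-\mathcal M_j=\Ord_{2j+2}$, and it keeps $\mathcal M_j\ge\nu/2$ for small $\delta$. We take $\mathcal M=\mathcal M_K$, so that
\begin{equation}
D=U+\dot X+X^2-\mathcal M=\Ord_{2K+2}.
\end{equation}

With $\Pi=\dot\psi-X\psi$, equation \eqref{eq:lin} becomes
\begin{equation}
\dot\psi=\Pi+X\psi,\qquad \dot\Pi=-\Lambda^2\psi-X\Pi+F-D\psi .
\end{equation}
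The number of quanta is proportional to
\begin{equation}
\mathcal N=\langle\psi,\Lambda\psi\rangle+\langle\Pi,\Lambda^{-1}\Pi\rangle .
\end{equation}
Writing $y=\Lambda^{-1}\Pi$, its rate of change is
\begin{align}
\dot{\mathcal N}={}&\langle\psi,(\dot\Lambda+\Lambda X+X\Lambda)\psi\rangle
-\langle y,(\dot\Lambda+\Lambda X+X\Lambda)y\rangle\notag\\
&+2\langle y,F-D\psi\rangle .
\end{align}
The first line vanishes by \eqref{eq:X}. Since $\|\psi\|$ and $\|y\|$ are both bounded by $C\sqrt{\mathcal N}$, we are left with
\begin{equation}
\frac{d}{dt}\sqrt{\mathcal N}\le C\|F\|+C\delta^{2K+2}\sqrt{\mathcal N}.
\end{equation}
As $\delta^{2K+2}t_*\le1$, Gronwall's inequality gives \eqref{eq:linbound}.

\subsection{Non-Linear: 3-dimensional}

By \eqref{eq:steps} it suffices to prove that $\psi=\chi-\chi^{(N)}$ and its gradient are smaller than any prescribed power of $\delta$ when $N$ is large enough. The difference vanishes for $t\le0$ and obeys
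\begin{align}
\ddot\psi-\nabla^2\psi=H&\equiv-r-G\big(\chi^{(N)}+\psi\big)+G\big(\chi^{(N)}\big)\notag\\
&=-r-U\psi+O(\psi^2).
\label{eq:psi}
\end{align}
We use two standard facts about semilinear wave equations \cite{Sogge}. The solution at a point is determined by the data and sources in its past light cone. A smooth, spatially compact solution can be continued for as long as it stays in a compact range where the non-linearity is smooth.

Fix a point $\mathbf x_0$, and multiply $r$ by a smooth spatial cutoff equal to one within distance $2t_*$ of $\mathbf x_0$ and zero beyond $3t_*$. Up to time $t_*$ this does not affect the solution within distance $t_*$ of $\mathbf x_0$. The solutions for different $\mathbf x_0$ thus patch together, and it is enough to bound each of them uniformly. After the cutoff, the $L^2$ and $L^6$ norms of $r$, $\dot r$ and $\ddot r$ are at most $C\epsilon$, where
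\begin{equation}
\epsilon=\delta^{2N+2}\,t_*^{3/2}.
\end{equation}
We take $N$ so large that $\epsilon t_*^5\le\delta$.

Consider the longest time interval within $[0,t_*]$ on which the solution exists and $|\psi|\le1/t_*$. On this interval \eqref{eq:linbound} gives
\begin{equation}
\|\psi(t)\|\le C\epsilon t_*+\frac{C}{t_*}\int_0^t\|\psi\|\,dt' ,
\end{equation}
and hence $\|\psi\|\le C\epsilon t_*$. Next we differentiate $H$ in time, which gives the pointwise bounds
\begin{align}
|H|&\le|r|+C|\psi|,\notag\\
|\dot H|&\le|\dot r|+C\big(|\psi|+|\dot\psi|\big),\\
|\ddot H|&\le|\ddot r|+C\big(|\psi|+|\dot\psi|+|\ddot\psi|+\dot\psi^2\big).\notag
\end{align}
For the free wave operator the energy inequality reads $\|\partial\psi(t)\|\le\int_0^t\|H\|\,dt'$, where $\partial$ is the spacetime gradient. Applying it in turn to $\psi$, $\dot\psi$ and $\ddot\psi$, we obtain
\begin{equation}
\|\partial\psi\|\le C\epsilon t_*^2,\quad
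\|\partial\dot\psi\|\le C\epsilon t_*^3,\quad
\|\partial\ddot\psi\|\le C\epsilon t_*^4 .
\end{equation}
In the last step we used the Sobolev inequality $\|\dot\psi^2\|\le C(\|\dot\psi\|+\|\nabla\dot\psi\|)^2$ together with $\epsilon t_*^3\le1$.

The Sobolev inequality $\|f\|_{L^6}\le C\|\nabla f\|$ now bounds $(1-\nabla^2)\psi=H+\psi-\ddot\psi$ in $L^6$ by $C\epsilon t_*^4$. The Yukawa kernel and its gradient both lie in $L^{6/5}$, so H\"older's inequality gives
\begin{equation}
|\psi|+|\nabla\psi|\le C\epsilon t_*^4=C\,\delta^{\,2N+2-11(K+1)/2}.
\end{equation}
For small $\delta$ this is less than $1/(2t_*)$, and $\chi$ stays strictly inside $I$. The interval considered must therefore be all of $[0,t_*]$. The exponent can be made as large as we wish by increasing $N$, which completes the proof of \eqref{eq:main}.

\subsection{Non-Linear: Waves of Arbitrary Amplitude}

So far the field was initially static. We can also allow waves of any amplitude to be present, and any value of the mass, at the price of a weaker norm and a shorter time. We restore $m$ and consider equation \eqref{eq:power} in a periodic box, with $1\le\eta\le\eta_{\max}$. Let $\chi$ be any smooth positive solution, and set $a=\chi_\qs$ and $\psi=\chi-a$. Define
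\begin{align}
\kappa&=\max(1,p)\,\sup_{t,\mathbf x}\max(-\dot a/a,\,0),\\
b&=\frac{m^2}{p}\int_a^\chi\big(a^{-p}-s^{-p}\big)\,ds\ \ge0,\\
\mathcal E^2&=\int\big[(\dot\psi+\kappa\psi)^2+\kappa^2\psi^2+|\nabla\psi|^2+2b\big]d^3x .
\end{align}
Then, for as long as the solution exists,
\begin{equation}
\|\nabla\psi(t)\|\le\mathcal E(t)\le e^{\kappa t}\mathcal E(0)+\int_0^te^{\kappa(t-t')}\|\ddot a\|\,dt' .
\label{eq:large}
\end{equation}

To see this we use the relative energy method \cite{Dafermos}. With $f=(m^2/p)(a^{-p}-\chi^{-p})$ and $\sigma=\chi/a$, we have $\ddot\psi-\nabla^2\psi+f=-\ddot a$ and
\begin{equation}
\dot b=f\dot\psi-\frac{\dot a}{a}\,\frac{m^2a^{1-p}}{p}\big[\sigma^{-p}-1+p(\sigma-1)\big].
\end{equation}
As $\chi\to0$ the last term is more singular than $b$, so the energy alone cannot control it. However, for all $\sigma>0$,
\begin{align}
0&\le\sigma^{-p}-1+p(\sigma-1)\notag\\
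&\le\max(1,p)\,(\sigma-1)(1-\sigma^{-p}).
\end{align}
The lower bound is the convexity of $\sigma^{-p}$. The upper bound rearranges to Bernoulli's inequality, $\sigma^p\ge1+p(\sigma-1)$ for $p\ge1$ and $\sigma^{1-p}\le1+(1-p)(\sigma-1)$ for $p\le1$. It follows that $\dot b\le f\xi$, where $\xi=\dot\psi+\kappa\psi$. The equation of motion is
\begin{equation}
\dot\xi=\nabla^2\psi-f-\ddot a+\kappa\xi-\kappa^2\psi ,
\end{equation}
so the terms containing $f$ cancel in the derivative of $\mathcal E^2$, leaving
\begin{align}
\mathcal E\dot{\mathcal E}&\le\int\big[\kappa\xi^2-\xi\ddot a-\kappa^3\psi^2-\kappa|\nabla\psi|^2\big]d^3x\notag\\
&\le\kappa\mathcal E^2+\mathcal E\|\ddot a\| .
\end{align}
Integrating gives \eqref{eq:large}.

Both $\kappa$ and $\ddot a$ can be read off a quasi-static calculation, and both are bounded independently of the mass. Indeed $\eta_{\max}^{-1/p}\le a\le1$ by the maximum principle, so the inverse of $L=-\nabla^2+m^2a^{-p-1}$ has supremum norm at most $1/m^2$. Differentiating the static equation gives
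\begin{equation}
L\dot a=-\frac{m^2}{p}\dot\eta,\qquad
L\ddot a=m^2\Big[\frac{(p+1)\dot a^2}{a^{p+2}}-\frac{\ddot\eta}{p}\Big].
\end{equation}
The factors of $m^2$ cancel, so $\kappa\le C/T$ and $|\ddot a|\le C/T^2$ for every $m$. Existing waves can thus be amplified only at a rate set by the matter. If $\mathcal E(0)=0$, the root mean square error in $\nabla\chi$ is at most $C/T$ over any fixed multiple of $T$.

\subsection{Realistic Sources}

Consider a structure of size $\ell$ moving at speed $v$, so that $T=\ell/v$. Waves with $k=1/\ell$ have group velocity $c_g=(1+m^2\ell^2)^{-1/2}$ and phase velocity $c_p=1/c_g$. If changes in the source were transmitted with a delay $\ell/c_g$, the relative error of the quasi-static field would be of order $v/c_g$. Instead, for $m\ell\gg1$ the small parameter in \eqref{eq:main} is
\begin{equation}
\delta=\frac{v}{m\ell}\approx v\,c_g=\frac{v}{c_p}.
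\end{equation}
The error in the field is at most $Cv^2c_g^2$. The error in $\nabla\chi$, compared with its natural size $1/\ell$, is at most $Cv^2c_g$. It is the phase velocity that the matter must not approach, and this grows as the group velocity falls.

The leading error follows from \eqref{eq:main} with $N=1$ and from \eqref{eq:diff},
\begin{equation}
\chi-\chi_\qs=-\big(-\nabla^2+m^2\partial_\chi G\big)^{-1}\ddot\chi_\qs+O(\delta^4),
\label{eq:lead}
\end{equation}
with $\partial_\chi G$ evaluated on $\chi_\qs$. The first term is of order $\delta^2$ already for a homogeneous varying density, so the power in \eqref{eq:main} for $N=0$ cannot be improved. There is no term proportional to $\dot\chi_\qs$, and hence no delay.

Since $\chi^{(N)}$ knows only the present state of the matter, \eqref{eq:main} also shows that nothing is left behind. A scalar profile continuing along the old path of a deflected galaxy must be smaller than every power of $\delta$. In particular, if the matter comes to rest, the remaining radiation is $O(\delta^N)$ for all $N$. This is consistent with the waves found in \cite{LLM}, whose sources oscillate at frequencies above $m$.

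As an illustration, the chameleon model of \cite{Ip} has $m\approx2\times10^8\,\mathrm{Mpc}^{-1}$ inside the Milky Way halo. For $\ell=1\,$kpc and $v=10^{-3}$ we get $v/c_g\approx200$, so the matter moves far faster than the waves. Yet $\delta\approx5\times10^{-9}$, and the time $T(mT)$ already exceeds the age of the universe. We have not computed the constants $C$ and $\delta_0$, which depend on the density contrast. In a given simulation the leading error can be found from \eqref{eq:lead} with one additional linear solve.

\section{\label{sec:sound}On the Effective Speed of Sound}

We finally return to the wave trains of section~\ref{sec:waves}. The sound speed of a canonical scalar field equals the speed of light, and it was emphasized in \cite{LLM} that this is not the speed of scalar signals. The averaged train has a sound speed of its own,
\begin{equation}
\bar c_s^2=\frac{dP}{dE}=J\frac{d\Omega}{dE},
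\end{equation}
which is known to control its stability to long wavelength perturbations \cite{Whitham,JK,Jones}.

We recall the reason. In the frame where $k=0$, a perturbation with wavenumber $q$ obeys $y_{\tau\tau}+[g'(u)+q^2]y=0$. For $q=0$ the solutions $u_\tau$ and $u_E$ have unit Wronskian. Over one period the first is unchanged and the second changes by $-(d\Theta/dE)u_\tau$. Variation of constants then gives the trace of the period map as $2+2\pi J(d\Theta/dE)q^2+O(q^4)$. Equating this to $2\cosh\mu\Theta$ gives the growth rate,
\begin{equation}
\mu^2=-\bar c_s^2q^2+O(q^4).
\end{equation}

Combined with \eqref{eq:tri}, this shows that the wave trains of every inverse power law chameleon are linearly unstable at every amplitude. Those of the Hu--Sawicki models with $n>1$ have a real sound speed. For $n=1$ both the pressure and the sound speed vanish, so that the averaged waves behave as dust.

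\section{\label{sec:summary}Summary and Conclusions}

We have studied scalar waves in screened modified gravity without linearizing the field equation. The numerical finding of \cite{LLM}, that non-linear waves keep the linear group velocity, holds exactly for periodic plane waves in a single self-interacting model with linear coupling, the $n=1$ Hu--Sawicki model. In all inverse power law chameleon models such waves carry energy faster than linear theory predicts, and they are unstable to long wavelength modulations. These conclusions follow from classical results on non-linear oscillators and wave trains, once the models are classified by the convexity of $m(\rho)^{2/3}$.

Our main result concerns the field of moving matter. We proved that it follows the quasi-static solution pointwise, with an error of optimal order $(mT)^{-2}$, for times longer than $T$ by any fixed power of $mT$. To all orders the corrections depend only on the present state of the matter. A small group velocity is therefore not in itself a reason to abandon the quasi-static approximation in galaxies and halos. In the presence of strong waves the weaker bound \eqref{eq:large} still holds, uniformly in the mass.

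The assumptions show where non-static effects remain possible. We have neglected the cosmological expansion and metric perturbations. We have also treated the density history as given, so the results apply to a self-consistent history only if it satisfies condition (ii). That condition is meant for a coarse-grained density, and it gives no useful bound for events faster than $1/m$, such as supernovae. Condition (i) fails where the mass vanishes, as it does at the symmetron phase transition simulated in \cite{LM}. Searches for non-static signatures should therefore concentrate on fast sources and on regions where the field becomes light.

\end{document}
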